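\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Local power laws for randomised reproducing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degrees in Jordan's randomised reproducing graph, with parameters $\alpha\ge0$ and $\beta,\gamma>0$. Let $a=1+\gamma$ and $b=\alpha+\gamma$. If $ab<1$ we show that the limiting proportion of vertices of degree $d$ is asymptotic to $H(\log d)d^{-\kappa-1}$, where $a^\kappa+b^\kappa=2$. The function $H$ is constant if and only if $\log a/\log b$ is irrational, and is periodic otherwise. We also find the exact exponent for the range of degrees over which the finite graph follows this law. If $ab=1$ we show that the degree proportions after $n$ steps, multiplied by $\sqrt n$, converge almost surely, and that the limit has an oscillating tail of order $1/d$.
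\end{abstract}

\section{Introduction}

In this paper we determine when the degree distribution of the randomised reproducing graph of Jordan \cite{jordan} is asymptotically a pure power law. Earlier results describe its moments and its cumulative tail. We will find the asymptotics of the individual degree proportions, both below and at the phase transition, and below the transition we will show how far they can be seen in a finite graph.

The model starts from a finite simple graph $G_0$ with $V_0$ vertices. To obtain $G_{n+1}$, keep all of $G_n$, give each vertex a child, and add the following edges independently:
\begin{description}
\item[(a)] between a child and its parent, with probability $\beta$;
\item[(b)] between a child and each neighbour of its parent in $G_n$, with probability $\gamma$;
\item[(c)] between two children whose parents are adjacent in $G_n$, with probability $\alpha$.
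\end{description}
Thus $G_n$ has $V_n=2^nV_0$ vertices, and we write $p^{(n)}_d$ for the proportion which have degree $d$. Put
$$a=1+\gamma,\qquad b=\alpha+\gamma,\qquad \lambda(q)=\tfrac12(a^q+b^q),\qquad \Lambda=\log\lambda .$$
For $\beta>0$, Theorem 2 of \cite{jordan} says the following. If $ab>1$ then $p_d^{(n)}\to0$ almost surely. If $ab<1$ then $p_d^{(n)}\to p_d$ almost surely, for a probability distribution $(p_d)$ whose $q$th moment is finite when $\lambda(q)<1$ and infinite when $\lambda(q)>1$. In particular there is no power law when $\gamma=0$.

We assume throughout that $\beta>0$, $\gamma>0$ and $ab\le1$, which forces $\gamma<0.62$. Let $\kappa$ be the largest solution of $\lambda(\kappa)=1$, so that $\kappa>0$ if $ab<1$ and $\kappa=0$ if $ab=1$. Our first result defines $p_d$ in the critical case, and the second is our main theorem.

\begin{thm}\label{critical}
If $ab=1$ then there are constants $p_d$, positive for $d\ge1$ and independent of $G_0$, such that $\sqrt n\,p^{(n)}_d\to p_d$ as $n\to\infty$, almost surely, for every $d$.
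\end{thm}

\begin{thm}\label{main}
Let $ab\le1$. There is a real analytic function $H:\R\to(0,\infty)$ such that
$$p_d=\big(H(\log d)+o(1)\big)\,d^{-\kappa-1}\qquad\text{as }d\to\infty.$$
\begin{description}
\item[(a)] If $\log a/\log b$ is irrational then $H$ is constant.
\item[(b)] If $\log a$ and $\log b$ generate the group $\ell\Z$, then $H$ has period $\ell$ and is not constant.
\end{description}
Hence $p_d$ is asymptotic to a constant multiple of a power of $d$ if and only if $\log a/\log b$ is irrational.
\end{thm}

The closest earlier result is that of Basrak and Kevei \cite{bk} on branching processes with immigration in a random environment, which builds on Goldie \cite{goldie}. In case (a) it gives $\sum_{k>d}p_k\sim Cd^{-\kappa}$, so that $H=\kappa C$ there. In the subcritical part of case (b) they note that the cumulative tail has a periodic factor, without deciding whether it is constant. For $ab=1$, Irons and Jordan \cite{ij} show that the degree of a random vertex is null recurrent, so that there is no limiting probability distribution; Theorem \ref{critical} supplies the almost sure rate and limit.

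The next result concerns degrees which grow with $n$. For $ab<1$ let $\theta_*>0$ be the solution of $a^{\theta_*+1/2}=a^{\theta_*}+b^{\theta_*}$, and put
$$\tau_0=\frac{\log2}{\kappa+1},\qquad
\tau_1=\begin{cases}\Lambda'(\kappa)&\text{if }\theta_*\ge\kappa,\\ -\Lambda(\theta_*)/(\kappa-\theta_*)&\text{if }\theta_*<\kappa,\end{cases}\qquad \tau=\min(\tau_0,\tau_1).$$

\begin{thm}\label{range}
Let $ab<1$, and let $e_n(t)=\max_{1\le d\le e^{tn}}|p^{(n)}_d/p_d-1|$.
\begin{description}
\item[(a)] If $0<t<\tau$ then there is $c>0$ such that, almost surely, $e_n(t)\le e^{-cn}$ for all large $n$.
\item[(b)] If $t>\tau$ then $\liminf_{n\to\infty}e_n(t)\ge1$, almost surely.
\end{description}
\end{thm}

Note that the law can fail for three reasons. Beyond $\tau_0$ it predicts less than one vertex of each degree, and beyond $\Lambda'(\kappa)$ the tail has not had time to form. If $\tau=\tau_1<\tau_0$ and $\theta_*<\kappa$ it fails earlier than either, because the descendants of a vertex of high degree crowd into a few degrees. We do not treat the boundary value $t=\tau$.

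The proofs extract coefficients by the singularity analysis of Odlyzko \cite{odlyzko} and Flajolet and Odlyzko \cite{fo}. Log-periodic degree tails have been found in other evolving networks by Feng, Fu and Sun \cite{ffs}. For a single generating function, oscillations of this kind are known to be related to the shape of the Julia set; see Derfel, Grabner and Vogl \cite{dgv}, and Kutsenko \cite{kutsenko}, who observes in examples that the relevant angle is determined by preimages of $1$. Here two maps are composed in random order, and the main difficulty in Theorem \ref{main}(b) is to show that averaging over the order does not cancel the oscillation. We do this by constructing a common invariant domain with a convex complement in a suitable coordinate.

\section{Examples}

The table gives three examples with $\alpha=0$, one for each of the three kinds of failure. Theorem \ref{main}(a) applies to all of them.
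\begin{center}
\begin{tabular}{c|cccc}
$\gamma$&$\kappa$&$\theta_*$&$\tau_0$&$\tau_1$\\\hline
$1/5$&$3.796$&$1.311$&$\mathbf{0.145}$&$0.146$\\
$(\sqrt3-1)/2$&$2$&$1.351$&$0.231$&$\mathbf{0.178}$\\
$1/2$&$1$&$1.359$&$0.347$&$\mathbf{0.131}$
\end{tabular}
\end{center}
In the last row the constant in \cite{bk} is explicit, and we get $p_d\sim\beta d^{-2}/(\frac34\log3-\log2)$. By contrast, if $\gamma=1/4$ and $\alpha=39/100$ then $b=a^{-2}$, and $d^{\kappa+1}p_d$ has no limit for any $\beta>0$.

\section{Proofs of Theorems}

We begin with some notation and five lemmas. Positive constants $c,C$ may change from line to line; they never depend on $n$, $d$ or the environment defined below. Let $\F_n=\sigma(G_0,\dots,G_n)$.

As in \cite{jordan}, choose a uniform vertex of $G_0$, and at each step either stay at the current vertex (type $1$) or move to its child (type $0$), with equal probabilities. Its degree $X_n$ is a Markov chain, and $\E p_d^{(n)}=\pr(X_n=d)$. From state $x$, a step of type $i$ has generating function $h(s)f_i(s)^x$, where
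$$h(s)=1-\beta+\beta s,\quad f_1(s)=s(1-\gamma+\gamma s),\quad f_0(s)=(1-\alpha+\alpha s)(1-\gamma+\gamma s).$$
The chain is irreducible and aperiodic, once the state $0$ is removed if $\beta=1$. If $ab<1$ its stationary distribution is $(p_d)$. We write $\pr_x$ for its law started from $x$.

Let the \emph{environment} $\xi_1,\xi_2,\dots$ be independent and uniform on $\{0,1\}$. Put $m_1=a$, $m_0=b$, $s_0=s$, $s_j=f_{\xi_j}(s_{j-1})$, and
$$\Pi_n=\prod_{j=1}^nm_{\xi_j},\qquad R_n=\sum_{j=0}^n\Pi_j,\qquad Q_n(s)=\prod_{j<n}h(s_j).$$
If the types of the first $n$ steps, in reverse order, are $\xi_1,\dots,\xi_n$, then under $\pr_x$ the conditional generating function of $X_n$ is $s_n^xQ_n(s)$. We always write $u=1-s$ and $u_j=1-s_j$, so that
\begin{equation}\label{urec}
u_j=m_{\xi_j}u_{j-1}(1-\rho_{\xi_j}u_{j-1}),\qquad \rho_0=\alpha\gamma/b<\rho_1=\gamma/a<2/5 .
\end{equation}

Let $c_n=1$ if $ab<1$ and $c_n=\sqrt n$ if $ab=1$. For $y>1$ let $T_y=\min\{n:\Pi_n\ge y\}$. Under the tilted measure $\pr^*$, the $\xi_j$ are independent and equal $1$ with probability $a^\kappa/2$. Then $T_y$ is finite $\pr^*$-almost surely, and for events $A$ determined by time $T_y$,
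\begin{equation}\label{tilt}
\pr(A,\,T_y<\infty)=\E^*(\Pi_{T_y}^{-\kappa};A).
\end{equation}
The following estimates are of a standard kind; part (b) is a weak form of the Kesten--Goldie theorem \cite{goldie}.

\begin{lem}\label{walk}
The following hold uniformly in $y>1$.
\begin{description}
\item[(a)] $\E^*\sum_{j<T_y}(\Pi_j/y)^{1/2}\le C$, and hence $\E^*R_{T_y}\le Cy$.
\item[(b)] If $ab<1$ then $cy^{-\kappa}\le\pr(R_\infty>y)\le Cy^{-\kappa}$.
\item[(c)] If $ab=1$, $y$ is a power of $a$ and $Y_n=\log(y/\Pi_n)$, then $\E(Y_n;T_y>n)=\log y$ and $\E(Y_nR_n;T_y>n)\le Cy$.
\item[(d)] $\liminf_n c_n\pr(y\le R_n\le Cy)\ge cy^{-\kappa}$.
\end{description}
\end{lem}

\begin{proof}
For (a), stop the $\pr^*$-martingale $\Pi_n^{1/2}-(\lambda(\kappa+\frac12)-1)\sum_{j<n}\Pi_j^{1/2}$ at $T_y$.

The lower bound in (b) follows from \eqref{tilt}. For the upper bound let $N_k$ count the $j$ with $\log\Pi_j\in[k,k+1)$. By \eqref{tilt} and the negative drift, $\pr(N_k>i)\le Ce^{-k\kappa-ci}$. So outside an event of probability $O(e^{-n\kappa})$ we have $\sup_j\Pi_j<e^n$ and $N_k\le e^{(n-k)/2}$ for all $k<n$, and then $R_\infty\le Ce^n$.

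In (c), $Y_n$ is a multiple of a simple random walk, and vanishes at $T_y$. This gives the first claim. It also gives $\E(Y_n\Pi_j;T_y>n)=\E(Y_j\Pi_j;T_y>j)$ for $j\le n$, which we sum using (a).

If $ab<1$ then (d) follows from (b). If $ab=1$, then (c) with $y=a$ gives $\E(Y_n;T_a>n,R_n\le C)\ge c$. As $\E Y^2_{n\wedge T_a}=O(\E(n\wedge T_a))=O(\sqrt n)$, Cauchy--Schwarz gives $\pr(R_n\le C)\ge c/\sqrt n$. For general $y$, apply this after time $T_y$, noting that $R_{T_y}\le Cy$ with probability at least $1/2$.
\end{proof}

Let $\Delta_\eps=\{s\in\C:|s|^2\le1+\eps|u|\}$. This set contains the unit disc, and has interior angle greater than $\pi$ at $s=1$.

\begin{lem}\label{complex}
There is $\eps_0\in(0,1/2)$ such that the following hold for all environments and all $n\ge1$, where $\Delta=\Delta_{\eps_0}$.
\begin{description}
\item[(a)] If $\eps\le\eps_0$ and $s\in\Delta_\eps$ then $|s_n|\le1+C\eps^2$.
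\item[(b)] If $s\in\Delta$ or $|u|\le1/(4R_n)$, then $|u_n|\le C\Pi_n|u|$ and $\prod_{j<n}\max(1,|h(s_j)|)\le C$.
\item[(c)] If $s\in\Delta$ then $|Q_n(s)|\le CQ_n(1-c|u|)$.
\end{description}
\end{lem}

\begin{proof}
For $s\ne1$ let $\omega(s)=(|s|^2-1)/|u|=|u|-2\cos\arg u$. By \eqref{urec},
$$\omega(f_i(s))-\omega(s)=|u|\big(m_i-1-2\rho_i\sin^2\arg u\big)+O(|u|^2),$$
and $m_i-1-2\rho_i<0$ for both $i$. Also $|f_i|<1$ on the unit circle away from $1$. By the expansion near $1$ and compactness elsewhere, we can choose $\eps_0$ so that
\begin{equation}\label{drift}
\omega(f_i(s))\le\omega(s)-c|u|\qquad\text{whenever }|\omega(s)|\le\eps_0 .
\end{equation}
The closed unit disc is invariant. So if $s\in\Delta_\eps$ and $|s_n|>1$, then $0<\omega(s_j)\le\eps$ for $j\le n$, and \eqref{drift} gives $|u_{n-1}|\le C\eps$. Hence $|s_n|^2-1\le\eps|u_n|\le C\eps^2$, which is (a).

Let $S\le\infty$ be the first $j$ with $\omega(s_j)<-\eps_0$. For $s\in\Delta$, \eqref{drift} and \eqref{urec} give
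\begin{equation}\label{harnack}
\sum_{j\le S}|u_j|\le C,\qquad |u_j|\ge\eta\Pi_j\quad(j\le S),
\end{equation}
with $\eta=c|u|$. From time $S$ the orbit is in the disc, where $|h|\le1$ and $|1-f_i(s)|\le m_i|u|$. This proves (b) on $\Delta$. If instead $|u|\le1/(4R_n)$, induction gives $|u_j|\le2\Pi_j|u|$ for $j\le n$, and (b) follows again.

For (c) we use only \eqref{harnack}. Start a real orbit at $\tilde s=1-c'\eta$, so that $\tilde u_j\le c'|u_j|$ for $j\le S$. If $c'$ is small then the products of the ratios $|h(s_j)|/h(\tilde s_j)$ before time $S$ are bounded. If $S<\infty$ then also $1-|s_S|\ge\eps_0|u_S|/2\ge\tilde u_S$. As $f_0$, $f_1$ and $h$ have non-negative coefficients, $|h(s_j)|\le h(\tilde s_j)$ for all $j\ge S$. Thus $|Q_n(s)|\le CQ_n(1-c'\eta)$.
\end{proof}

The next lemma is a version of the transfer method of \cite{fo}.

\begin{lem}\label{transfer}
Fix $\eps\in(0,\eps_0]$ and $q\ge0$, and let $y_i\to\infty$. Suppose that $\Phi_i(s)=\sum_kc_{i,k}s^k$ is analytic in the interior of $\Delta_\eps$, that $|\Phi_i(s)|\le C(y_i|u|)^{-q}$ there, and that $\Phi_i(1-t/y_i)$ converges for each $t>0$. Then there is a real analytic function $\psi$ on $(0,\infty)$ such that $y_ic_{i,k_i}\to\psi(x)$ whenever $k_i/y_i\to x>0$.
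\end{lem}

\begin{proof}
By Vitali's theorem $\Phi_i(1-t/y_i)$ converges locally uniformly to some $\Phi(t)$ in the sector $2\cos\arg t>-\eps$. Apply Cauchy's formula on the boundary of $\Delta_{\eps/2}\setminus\{|u|<1/y_i\}$, and put $u=t/y_i$. On this contour $|s|^{-k_i}\le Ce^{-c|t|}$. By dominated convergence the limit is $\frac1{2\pi \mathrm i}\int\Phi(t)e^{xt}\,dt$, taken along an arc of the unit circle and two rays in the open left half-plane. This is analytic in $x$.
\end{proof}

Let $q_{x,n}(d)$ be the coefficient of $s^d$ in $s_n^xQ_n(s)$, so that $\pr_x(X_n=d)=\E q_{x,n}(d)$.

\begin{lem}\label{local}
There is $\eta_0>0$ such that the following hold for all environments, $n,d\ge1$ and $x\ge0$.
\begin{description}
\item[(a)] $q_{x,n}(d)\le C\sqrt{x+1}/d$.
\item[(b)] If $x\Pi_n\le\eta_0d$ then
$$q_{x,n}(d)\le\frac Cd\,e^{-cd/R_n},\qquad |q_{x,n}(d)-q_{0,n}(d)|\le\frac{Cx\Pi_n}{d^2}\,e^{-cd/R_n}.$$
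\item[(c)] For each $A$ there is $c_A>0$ such that $q_{0,n}(d)\ge c_A/d$ if $d$ is large and $d\le R_n\le Ad$.
\end{description}
\end{lem}

\begin{proof}
For (a), use Cauchy's formula on $\partial\Delta_\eps$ with $\eps=\eps_0/\sqrt{x+1}$. There $|s_n^xQ_n|\le C$ by Lemma \ref{complex}, and $|s|^{-d}\le e^{-c\eps d|u|}$. The part of the contour with $|u|\le r$ has length $O(r)$, so the integral is $O(1/(\eps d))$.

For (b), use the boundary of $\Delta\cup\{|u|\le1/(4R_n)\}$ in the same way. There $|u|\ge1/(4R_n)$, $|s|^{-d}\le e^{-cd|u|}$, $|Q_n|\le C$ and $|s_n^x-1|\le Cx\Pi_n|u|e^{Cx\Pi_n|u|}$.

Suppose that (c) fails along a sequence with $d\to\infty$. Split the product $Q_n$ according to the parity of $j$. The two factors are generating functions of independent random variables $J_0,J_1$. Since consecutive $\Pi_j$ are comparable, both have means of order $d$, and $\E e^{cJ_i/d}\le C$ by Lemma \ref{complex}(b). Along a subsequence, each $J_i/d$ therefore converges in law to a limit with positive mean. By Lemmas \ref{complex}(b) and \ref{transfer}, the convergence also holds locally on $(0,\infty)$, with an analytic density $\psi_i$. This density is not identically zero, so its zeros are isolated. Fatou's lemma gives $\liminf d\,q_{0,n}(d)\ge\int_0^1\psi_0(x)\psi_1(1-x)\,dx>0$, a contradiction.
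\end{proof}

We have $p_d=\lim c_n\pr_0(X_n=d)$; for $ab=1$ this is shown in Section \ref{seccrit}. So Lemmas \ref{walk}(d) and \ref{local}(c), with irreducibility for small $d$, give
\begin{equation}\label{lower}
p_d\ge cd^{-\kappa-1}\qquad(d\ge1).
\end{equation}
If $ab<1$ then $\E e^{-cd/R_\infty}\le Cd^{-\kappa}$, so Lemma \ref{local}(b) also gives $p_d\le Cd^{-\kappa-1}$.

To pass from the chain to the graph we use a tail bound of the type in \cite{glss}.

\begin{lem}\label{conc}
Let $k<n$. For each vertex $v$ of $G_k$, let $J_v\in[0,B]$ be a function of the degrees in $G_n$ of $v$ and its descendants born after time $k$. Let $J=\sum_vJ_v$. If $\E(J|\F_k)\le2$ and $0<\eps\le1$, then
$$\pr\big(|J-\E(J|\F_k)|>\eps\,\big|\,\F_k\big)\le2e^{-\eps^2/(16B)}.$$
\end{lem}

\begin{proof}
Condition on $\F_k$. Each of the independent trials used later in the construction affects at most two of the $J_v$. For non-negative functions $A_v$ of independent variables with this property, Finner's inequality \cite{finner} says that $\E\prod A_v\le\prod(\E A_v^2)^{1/2}$. For $|t|\le1/(2B)$ we have $\E e^{2t(J_v-\E J_v)}\le e^{4t^2B\E J_v}$, so $\E e^{t(J-\E J)}\le e^{4t^2B}$. Take $t=\pm\eps/(8B)$.
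\end{proof}

\subsection{Proof of Theorem \ref{critical}}\label{seccrit}

Let $\bar\Pi_n=\max_{j\le n}\Pi_j$. For $0<u<1$, \eqref{urec} gives $1\ge u_j\ge u\Pi_j\exp(-\sum_{i<j}u_i)$, so $Q_n(1-u)\le\min(1,(u\bar\Pi_n)^{-\beta})$. Now $\log_a\bar\Pi_n$ is the maximum of a simple random walk, and takes each value with probability $O(n^{-1/2})$. Hence
\begin{equation}\label{logbound}
\sqrt n\,\E Q_n(1-u)\le C\log(2/u).
\end{equation}
Moreover $\pr_0(X_n\le x|\xi)\le4(x/\bar\Pi_n)^\beta$ for $x\ge2$, while $\E_0(X_n|\xi)\le n\bar\Pi_n$. So, with $V(x)=\log(1+x)$,
$$\E_0V(X_n)=\E\log\bar\Pi_n+O(\log n)\sim\sqrt{2n/\pi}\,\log a .$$

Let $U(x)=1/(1+x)$, and write $\mathcal DV(x)=\E_xV(X_1)-V(x)$. In a step of type $i$, the ratio $(1+X_1)/(m_i(1+x))$ has mean $1+O(U(x))$ and variance $O(U(x))$, and is below $1/2$ with exponentially small probability. As $\log a+\log b=0$, this gives $|\mathcal DV|\le CU$. Since $\lambda(-1)>1$, Jensen's inequality gives $\mathcal DU(x)\ge cU(x)$ for $x$ at least some $x_0$. Therefore $g_n(d)=\sum_{j<n}\pr_0(X_j=d)$ satisfies
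$$\E_0V(X_n)=\sum_dg_n(d)\mathcal DV(d),\qquad \sum_dg_n(d)U(d)\le C\sum_{d<x_0}g_n(d).$$
In particular the chain is recurrent, as in \cite{ij}.

Let $\mu$ be its invariant measure with $\mu_1=1$. Doeblin's ratio limit theorem gives $g_n(d)/g_n(1)\to\mu_d$. The chain leaves $0$ only through $1$, so decomposing into excursions from $1$ gives $g_n(d)\le\mu_dg_n(1)$ for $d\ge1$. By Fatou's lemma $\sum\mu_dU(d)<\infty$, and then by dominated convergence $\E_0V(X_n)/g_n(1)$ has a finite limit. The limit is positive because $g_n(1)=O(\sqrt n)$ by \eqref{logbound}. So $g_n(1)\sim2c_*\sqrt n$ for some $c_*>0$.

Put $p_d=c_*\mu_d$ and $F(s)=\sum p_ds^d$. For $0<s<1$ we get $\sum_{j<n}\E Q_j(s)\sim2\sqrt nF(s)$. The terms are decreasing, so $\sqrt n\,\E Q_n(s)\to F(s)$, and hence $\sqrt n\,\pr_0(X_n=d)\to p_d$.

Next, $\E_xs^{X_n}$ is decreasing in $x$, so the Markov property at time $j$ gives
$$\E Q_n(s)\ge\E_xs^{X_n}\ge\E Q_{n+j}(s)-\pr_0(X_j<x)\,\E Q_n(s).$$
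With $j=\lfloor\sqrt n\rfloor$ we have $\pr_0(X_j<n^5)\to0$, since $\log\bar\Pi_j$ is of order $n^{1/4}$. So $\sqrt n\,\E_xs^{X_n}\to F(s)$ uniformly in $x\le n^5$.

Finally let $k=\lceil4\log_2n\rceil$ and $J=\sum_dp^{(n)}_ds^d$. All degrees in $G_k$ are $O(n^4)$, so $\sqrt n\,\E(J|\F_k)\to F(s)$. Lemma \ref{conc}, with $B=n^{-4}$ and $\eps=1/n$, and the Borel--Cantelli lemma give $\sqrt nJ\to F(s)$ almost surely. This holds for all rational $s\in(0,1)$, so the coefficients converge. \qed

\subsection{Proof of Theorem \ref{range}}

We first prove (a). Let $x\ge1$, $q>0$ and $0<\eta\le\eta_0$. Apply Lemma \ref{local}(b) on the event $x\Pi_j\le\eta d$, and Lemma \ref{local}(a) with Markov's inequality on its complement. This gives
$$d^{\kappa+1}|\pr_x(X_j=d)-\pr_0(X_j=d)|\le C\eta+C\eta^{-q}x^{q+1/2}d^{\kappa-q}\lambda(q)^j .$$
As $t<\tau_1$, we can fix $q<\min(\theta_*,\kappa)$ with $(\kappa-q)t+\Lambda(q)<0$. Then $a^{q+1/2}\le2\lambda(q)$. Take $\delta>0$ small, $\eta=e^{-\delta n}$ and $j=n-k$. The right side is at most $C2^ke^{-\delta n}$ whenever $0\le k<n$, $x\le a^ke^{\delta n}$ and $d\le e^{tn}$. Also
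$$\pr_0(X_{j+1}=d)-\pr_0(X_j=d)=\beta\big(\pr_1(X_j=d)-\pr_0(X_j=d)\big).$$
Summing this over $j\ge n-k$ and using \eqref{lower}, we find that in the same range
\begin{equation}\label{mix}
|\pr_x(X_{n-k}=d)/p_d-1|\le C2^ke^{-\delta n}.
\end{equation}

For fixed $n$ and $d\le e^{tn}$ consider the martingale
$$M_k=\frac{\E(p_d^{(n)}|\F_k)}{p_d}=\sum_{v\in G_k}\frac{\pr_{\deg v}(X_{n-k}=d)}{V_k\,p_d}.$$
Let $k_0=\lfloor\delta n/2\rfloor$. For $k_0\le k\le n$, each term with $\deg v\le a^ke^{\delta n}$ is at most $e^{-3\delta'n}$, for some $\delta'>0$ and all large $n$. This follows from \eqref{mix} if $k<n$, and from \eqref{lower} and $t<\tau_0$ if $k=n$.

Call $G_k$ \emph{tame} if its degrees are at most $a^ke^{\delta n}/3$. Since $R_k\le Ca^k$, Lemma \ref{complex}(b) gives $\E(1+ca^{-k})^{X_k}\le C$. So almost surely, for large $n$, all of $G_0,\dots,G_n$ are tame, and then $|M_{k_0}-1|\le Ce^{-\delta n/2}$ by \eqref{mix}. A degree $x$ becomes at most $2x+1$ in one step. Hence, if $k_0\le k<n$, $G_k$ is tame and $M_k\le2$, Lemma \ref{conc} gives
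$$\pr\big(|M_{k+1}-M_k|>e^{-\delta'n}\,\big|\,\F_k\big)\le2\exp(-ce^{\delta'n}).$$
A union bound over $k$ and $d$ and the Borel--Cantelli lemma prove (a).

For (b), suppose first that $t>\tau_0$, and let $d=\lfloor e^{tn}\rfloor$. Then $V_np_d\to0$, while $V_np^{(n)}_d$ is an integer, so $e_n(t)\ge1$ for large $n$.

Suppose next that $t>\Lambda'(\kappa)$. Choose $q>\kappa$ with $\Lambda(q)<(q-\kappa)t$, and take the same $d$. Lemma \ref{local} gives $\E p_d^{(n)}\le Cd^{-q-1}\E R_n^q\le Cd^{-q-1}n^{q+1}\lambda(q)^n$. So $p_d^{(n)}/p_d$ has exponentially small mean, and tends to $0$ almost surely.

The remaining case is $\theta:=\theta_*<\kappa$ and $\tau=\tau_1<\tau_0$. Put $r=a^\theta/(a^\theta+b^\theta)=a^{-1/2}$. We first check that $\Lambda'(\theta)>0$. If $r<0.9$ then $b\ge\gamma>0.23$, so $\log(1/b)<3/2<2/\sqrt a\le\log a/(\sqrt a-1)$, which is the claim. If $r\ge0.9$ we use
$$\theta\Lambda'(\theta)=(\theta+\tfrac12)\log a+r\log r+(1-r)\log(1-r)>(\theta+\tfrac12)\log a-\tfrac12\log2 .$$
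The inequality $\tau_1<\tau_0$ rearranges to $(\theta+1)\log2<(\kappa+1)(\theta+\frac12)\log a$. As $\kappa\log a<\log2$, the right side of the display is positive.

By convexity $\Lambda'(\theta)<\tau_1<\log a$. Fix $t'$ with $\tau_1<t'<\min(t,\log a)$, and write $n=k+j$ with $k\log a+j\Lambda'(\theta)=t'n+O(1)$. Both $k$ and $j$ are of order $n$. The degree of a fixed vertex of $G_0$ is a supercritical branching process with immigration and no deaths. So its value $x$ in $G_k$ is $a^{k+o(k)}$, almost surely.

Let $i=\lceil rj\rceil$ and $\Pi=a^ib^{j-i}\ge1$, and consider the sequences of $j$ further steps from this vertex of which $i$ have type $1$. Each has a cyclic shift for which all the partial products of the means are at least $1$. So at least $\binom ji/j$ sequences have this property. For such a sequence, given $\F_k$, the final degree divided by $\Pi$ has mean $x+O(n)$, and each step adds $O(x+n)$ to its variance. By Chebyshev's inequality the degree is within $n^2\Pi\sqrt x$ of $x\Pi$ with probability $1-O(n^{-3})$. By Markov's inequality and Borel--Cantelli, almost surely at least half of these vertices have degrees in this interval for all large $n$. Hence some $d=(1+o(1))x\Pi=e^{t'n+o(n)}$ satisfies
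$$V_np_d^{(n)}\ge e^{o(n)}\binom ji\frac1{\Pi\sqrt x}=e^{o(n)}(2\lambda(\theta))^jx^{\theta+1/2}d^{-\theta-1}=e^{o(n)}(2\lambda(\theta))^nd^{-\theta-1}.$$
Here we used $\binom ji=e^{o(n)}(2\lambda(\theta))^j\Pi^{-\theta}$ and $a^{\theta+1/2}=2\lambda(\theta)$. Thus $p_d^{(n)}/p_d\ge\exp\big(n(\kappa-\theta)(t'-\tau_1)+o(n)\big)\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $F(s)=\sum p_ds^d=\lim c_n\E Q_n(s)$. By Lemma \ref{complex}(c) and Vitali's theorem, $F$ extends analytically to the interior of $\Delta$. Conditioning on $\xi_1$ gives
\begin{equation}\label{fe}
F(s)=\tfrac12h(s)\big(F(f_0(s))+F(f_1(s))\big).
\end{equation}

\begin{prop}\label{exists}
There is a positive real analytic $H$ with $d^{\kappa+1}p_d-H(\log d)\to0$. It is constant if $\log a/\log b$ is irrational, and has period $\ell$ otherwise.
\end{prop}

\begin{proof}
In the irrational case let $\ell>0$ be arbitrary. Fix an integer $N>\kappa+1$. Let $\varphi(x)=u^{N-\kappa}F^{(N)}(1-u)$ with $u=e^{-x}$ for $x\ge1$, and $\varphi(x)=0$ for $x<1$. We claim that
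\begin{equation}\label{claim}
|F^{(N)}(s)|\le C|u|^{\kappa-N}\text{ on }\Delta_{\eps_0/4},\qquad \lim_{i\to\infty}\varphi(x+i\ell)\text{ exists for each }x.
\end{equation}

Suppose that $ab<1$. Lemma \ref{complex}(b) and Cauchy's estimates give $|F^{(i)}(s)|\le C_i\E\min(R_\infty,1/|u|)^i$ on $\Delta_{\eps_0/2}$. By Lemma \ref{walk}(b) this is $O(|u|^{\kappa-i})$ for $i>\kappa$, and $O(|u|^{\kappa+1-N})$ for $i<N$. Differentiating \eqref{fe} $N$ times therefore gives
$$\varphi(x)=\E^*\varphi(x-\log\Pi_1)+r(x),$$
where $r$ is piecewise continuous, is $O(e^{-x})$, and vanishes for large negative $x$. As $\varphi$ is bounded, iteration gives $\varphi(x)=\sum_n\E^*r(x-\log\Pi_n)$. The walk has positive drift under $\pr^*$ and $r$ is directly Riemann integrable. So the key renewal theorem \cite[Chapter XI]{feller} gives \eqref{claim}. This is the implicit renewal argument of \cite{goldie}, applied to a derivative of $F$.

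Suppose that $ab=1$. By Lemma \ref{complex}(c) and \eqref{logbound}, $F(s)=O(\log(1/|u|))$ as $s\to1$ in $\Delta$. By \eqref{fe} and Cauchy's estimates,
$$2F(1-u)-F(1-au)-F(1-u/a)=O(|u|^{1/2})$$
as $u\to0$ in the sector $2\cos\arg u>-\eps_0/2$. Summing twice along the points $a^{-j}u$ gives
\begin{equation}\label{critexp}
F(1-u)=A(u)\log(1/u)+B(u)+O(|u|^{1/2}),
\end{equation}
where $A$ and $B$ are bounded, analytic and invariant under $u\mapsto au$. Since $F$ is monotone on $(0,1)$, $A$ is constant. Differentiating by Cauchy's formula gives \eqref{claim}.

Now apply Lemma \ref{transfer} with $y_i=e^{i\ell}$ and $\Phi_i=y_i^{\kappa-N}F^{(N)}$. It shows that $d^{\kappa+1}p_d\to H(\log x)$ whenever $d/y_i\to x$, for an analytic function $H$. Shifting $i$ by one shows that $H$ has period $\ell$, and compactness gives $d^{\kappa+1}p_d-H(\log d)\to0$. In the irrational case every $\ell$ is a period, so $H$ is constant. Positivity follows from \eqref{lower}.
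\end{proof}

To show that $H$ oscillates in the rational case, we continue $F$ until we meet singularities. Use the coordinates
$$v=\frac a{\gamma u},\qquad w=v-1,$$
in which $s=1$ is at infinity and the unit disc lies in $\{\Re w>0\}$. Then $f_1$ and $f_0$ become, respectively,
$$w\mapsto g(w)=\frac{w+w^{-1}+1-\gamma}a,\qquad v\mapsto g_0(v)=\frac{v^2}{b(v-\rho)},\quad\text{where }\rho=\frac{\alpha a}b<1 .$$
By Koenigs' linearisation theorem at the repelling fixed point $\infty$, there is a meromorphic function $W$ on $\C\setminus\{0\}$, real on the real axis, with
$$W(z/a)=g(W(z)),\qquad W(z)=z+(1-\gamma)/\gamma+O(1/z)\quad(z\to\infty).$$

Define $\sigma\in(\pi/2,2\pi/3)$ by $2\cos\sigma=\gamma-1$, so that $g(e^{\mathrm i\sigma})=0$. We note that
\begin{equation}\label{sector}
|\arg w|\le\sigma,\ w\ne0,e^{\pm\mathrm i\sigma}\quad\Longrightarrow\quad g(w)\neq0,\ |\arg g(w)|<\sigma .
\end{equation}
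Indeed, let $w=re^{\mathrm it}$. If $\cos t\ge0$ then $\Re g(w)>0$. Otherwise
$$-a\Re g(w)\le(r+r^{-1}-2)|\cos t|\le|r-r^{-1}||\cos t|\le a|\Im g(w)||\cot\sigma|,$$
with equality throughout only at $e^{\pm\mathrm i\sigma}$.

Let $w_0=0$ and $w_1=e^{\mathrm i\sigma}$. For $j\ge1$ let $w_{j+1}$ be the preimage of $w_j$ under $g$ in the upper half-plane. Then $|w_{j+1}|>1$, $\Im w_{j+1}>a\Im w_j$ and, by \eqref{sector}, $\arg w_{j+1}\ge\sigma$. So $w_j\to\infty$, and there is $z_*$ with $\Im z_*>0$ and $w_j=W(a^jz_*)$ for all $j\ge0$. Put $\vartheta=\arg z_*$. For $j\geq 1$ we have
$$a(w_j-w_{j-1})=\big(1-(w_jw_{j+1})^{-1}\big)(w_{j+1}-w_j),$$
and the first factor on the right has argument in $(-\pi/2,0)$. So $\arg(w_{j+1}-w_j)$ increases strictly from $\sigma$ to $\vartheta$, and $\sigma<\vartheta<\pi$.

\begin{lem}\label{convex}
Let $\chi(r)=W(rz_*)$ for $r\ge1$. Then $\chi'\neq0$, and $\arg\chi'(r)$ is strictly increasing, with values in $(\pi/2,\vartheta)$.
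\end{lem}

\begin{proof}
Let $\mathcal O=\{w:\Im w>\sin\sigma,\ \arg w>\sigma\}$, whose closure contains $w_j$ for $j\ge1$. Call $r$ \emph{good} if
$$\chi(r)\in\mathcal O\qquad\text{and}\qquad\Im\frac{\chi'(r)}{\chi(r)(\chi(r)^2-1)}>0 .$$
This is an open condition, and it holds for large $r$. Its second part says that $\arg(1-\chi^{-2})$ has positive derivative at $r$. Suppose that all $r>r_0$ are good, where $r_0\ge a$. Since $\chi'(r)=(1-\chi(ar)^{-2})\chi'(ar)$, the function
$$\phi(r)=\vartheta+\sum_{j\ge1}\arg\big(1-\chi(a^jr)^{-2}\big)$$
is a strictly increasing branch of $\arg\chi'$ on $[r_0/a,\infty)$, and $0<\phi(ar)-\phi(r)<\pi/2$. We show that if $r_0>a$ then $r_0$ is good. Write $w=\chi(r_0)$.

Suppose that $w\in\partial\mathcal O$. Let $l(\cdot)=\Im(\cdot)$ if $\Im w=\sin\sigma$, and $l(\cdot)=\Im(e^{-\mathrm i\sigma}\cdot)$ otherwise, so that $w$ minimises $l$ on $\overline{\mathcal O}$. Choose $j\ge1$ with $r_0/a\le a^j<r_0$. Using $0\le\Im g(w)<\Im w$ and \eqref{sector}, we get
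$$l(\chi(r_0/a))<l(\chi(r_0))\le l(\chi(a^j)),\qquad l(\chi'(r_0))\ge0 .$$
So at three successive points of $[r_0/a,r_0]$ the function $l(\chi')$ is positive, non-positive and non-negative. This is impossible, as $\phi$ increases strictly by less than $\pi/2$. Hence $w\in\mathcal O$.

The chord $w-g(w)=(w+1)(\gamma w-1)/(aw)$ has direction strictly between $\phi(r_0/a)$ and $\phi(r_0)$. So $\chi'(r_0)$ is a combination, with positive coefficients, of $w-g(w)$ and $(w-g(w))/(1-w^{-2})$. Thus $\chi'(r_0)/(w(w^2-1))$ is such a combination of
$$A_1=\frac{\gamma w-1}{(w-1)w^2}\qquad\text{and}\qquad A_2=\frac{\gamma w-1}{(w-1)(w^2-1)} .$$
Put $x=-\Re w$, so that $2x\ge(1-\gamma)|w|$. Then $\Im A_2$ has the sign of
\begin{align*}
\frac{\Im\big((1-\gamma\bar w)(1-w)(1-w^2)\big)}{\Im w}&=2x(1+\gamma|w|^2)+4x^2-(1-\gamma)(1+|w|^2)\\
&\ge(1-\gamma)(|w|-1)(1+\gamma|w|^2)>0 .
\end{align*}
Let $\delta=\arg\frac{\gamma w-1}{w-1}\in(0,\pi/2)$, and take $\arg(w^2-1)\in(\pi,2\arg w)$. The numbers $A_1$ and $A_2$ have arguments $\delta-2\arg w<\delta-\arg(w^2-1)$, both in $(-2\pi,0)$. As $\Im A_2>0$, both are in $(-2\pi,-\pi)$. So $r_0$ is good.

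It follows that all $r>a$ are good, and $\phi$ is strictly increasing on $[1,\infty)$. If $\phi(r)=0$ for some $r\ge a$, then $\Im\chi$ decreases on $[r/a,r]$, contradicting $\Im g(\chi(r))<\Im\chi(r)$. So $\phi>0$ on $[a,\infty)$. The chord from $\chi(1)$ to $\chi(a)$ has direction $\sigma$, so $\phi(a)>\sigma$. Finally $\phi(1)=\phi(a)+\arg(1-e^{-2\mathrm i\sigma})=\phi(a)+\pi/2-\sigma>\pi/2$.
\end{proof}

By Lemma \ref{convex}, the curve $\chi$ and its conjugate bound a closed convex set $K\subset\{\Re w\le0\}$ containing $(-\infty,0]$. Let $D=\C\setminus K$; we use the same letter in all coordinates. In the $s$-plane, $D$ contains the open unit disc and avoids $[1,\infty)$. We call the boundary points $w_j$ the \emph{tips}.

\begin{lem}\label{invariant}
The map $f_1$ sends $D\cup\chi((1,a))$ into $D$, and $f_0$ sends $D\cup\partial K$ into $D$.
\end{lem}

\begin{proof}
The map $g$ takes $\{|w|>1,\Im w>0\}$ conformally onto the upper half-plane, and $\chi((a,\infty))$ onto $\chi((1,\infty))$. So it takes the points to the right of the first arc to the points to the right of the second. It is positive for $w\geq1$, and for $|w|=1$ with $|\arg w|<\sigma$. By symmetry this deals with all $w\in D$ with $|w|\ge1$.

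By convexity, the ray $\arg w=\sigma$ is in the interior of $K$ for $0<|w|<1$ and outside $K$ for $|w|>1$. So if $0<|w|<1$ and $w$ is not in the interior of $K$, then $|\arg w|<\sigma$ and $1/w\in D$. Hence $g(w)=g(1/w)\in D$.

For $f_0$ we use the coordinate $v$, in which $f_1$ is $g_1(v)=v^2/(a(v-1))$. The convex set $K'=K+1$ lies in $\{\Re v\le1\}$, and its interior contains the half-strip $\{\Re v<a/2,\ |\Im v|<\sin\sigma\}$, and in particular $0$. Let $v$ be outside the interior of $K'$.

If $\alpha\ge\gamma^2$ we write $g_0(v)=(\alpha a^2/b^2)\,g_1(v/\rho)$. Here $v/\rho\notin K'$, and $\alpha a^2-b^2=(1-\alpha)(\alpha-\gamma^2)\ge0$. So $g_0(v)\notin K'$.

If $\alpha<\gamma^2$ then $\alpha\le\rho<\gamma$, and we write $bg_0(v)=v+\rho+\rho^2/(v-\rho)$. If $\Re v\ge a/2$, the real part of this is at least $a/2+\rho>b$, so $g_0(v)\notin K'$. Otherwise $|\Im v|\ge\sin\sigma>\sqrt3/2$, and
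$$v=bg_0(v)+(1-b)v',\qquad v'=-\frac1{1-b}\Big(\rho+\frac{\rho^2}{v-\rho}\Big).$$
By convexity it is enough to show that $v'$ is in the half-strip. Clearly $\Re v'\le0$. Also $a\rho\le3/4$: for $\gamma\le1/2$ use $\rho<\gamma$, and for $\gamma>1/2$ use $\rho=a(1-\gamma/b)\le a(1-\gamma a)\le a/4$ and $a^2<3$. As $1-b\ge\gamma/a$, we get $\rho^2\le\gamma\rho\le\frac34(1-b)$, and so $|\Im v'|<\sin\sigma$.
\end{proof}

\begin{lem}\label{continue}
The function $F$ extends analytically to $D$, and across every point of the curve $\chi$ other than the tips.
\end{lem}

\begin{proof}
Fix a compact set $E\subset D$, and let $\hat u_j$ be the value of $u_j$ at $s=1/2$. By Lemma \ref{invariant} the functions $u_j/\hat u_j$ omit $(-\infty,0]$ on $D$, and they equal $1$ at $s=1/2$. So, over all $j$ and all environments, they form a normal family, and are locally bounded away from $0$ and $\infty$.

For $0<s<1$, \eqref{urec} gives
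$$0<\frac u{u_n}\frac{du_n}{du}=\prod_{j<n}\frac{1-2\rho_{\xi_{j+1}}u_j}{1-\rho_{\xi_{j+1}}u_j}\le\exp\Big(-\rho_1\sum_{j<n}\xi_{j+1}u_j\Big).$$
Summing the increments of $u_j$ gives $(1-b)\sum_{j<n}(1-\xi_{j+1})u_j\le1+\gamma\sum_{j<n}\xi_{j+1}u_j$. So along any sequence with $\sum_{j<n}\hat u_j\to\infty$, every limit of $u_n/\hat u_n$ is the constant $1$. Then $\omega(s_n)\le-1+o(1)$ uniformly on $E$.

It follows that $\sum_{j\le S}\hat u_j$ is bounded for $s\in E$, with $S$ as in the proof of Lemma \ref{complex}. Hence \eqref{harnack} holds on $E$, with $C$ and $\eta$ depending only on $E$. As in that proof, $|Q_n(s)|\le CQ_n(1-c)$ on $E$, and Vitali's theorem extends $F$ to $D$. By Lemma \ref{invariant}, equation \eqref{fe} extends it across $\chi((1,a))$, and then inductively across each $\chi((a^j,a^{j+1}))$.
\end{proof}

\begin{prop}\label{oscillate}
If $\log a/\log b$ is rational then $H$ is not constant.
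\end{prop}

\begin{proof}
Suppose that $H$ is constant. By the Abelian theorem for power series, for each integer $i>\kappa$,
\begin{equation}\label{abel}
F^{(i)}(1-u)\sim H\,\Gamma(i-\kappa)\,u^{\kappa-i}
\end{equation}
as $u\to0$ with $|\arg u|$ bounded away from $\pi/2$ and less than it. Let $M=\log2/\log a$, and fix an integer $N>M+\kappa+1$.

Near infinity we use the coordinate $z$ given by $w=W(z)$. There $D$ is the sector $|\arg z|<\vartheta$, the map $f_1$ is $z\mapsto z/a$, and $f_0$ is
\begin{equation}\label{shift}
z\mapsto\frac{z+\nu+O(1/z)}b,\qquad \nu=\rho+\frac{1-b}\gamma>0 .
\end{equation}
Write $\tilde F$ for $F$ in this coordinate, and $\partial$ for differentiation with respect to the reciprocal of the variable. By \eqref{abel},
\begin{equation}\label{atinf}
\partial^N\tilde F(z)\sim C_1z^{N-\kappa}\qquad(z\to+\infty).
\end{equation}

\emph{Step 1: a tip is singular.} Let $z_\star=a^Jz_*$, where $J$ will be large, and put $L=|z_\star|$. Apply \eqref{fe} $J+1$ times along the orbit of this tip. By Lemma \ref{invariant}, for $z\in D$ near $z_\star$,
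$$\tilde F(z)=B_1(z)F(1-U(z))+B_2(z),\qquad U(z)=\frac{a^2W(a^{-J}z)}{\gamma(1+W(a^{-J}z))^2},$$
with $B_1$ and $B_2$ analytic at $z_\star$. By Lemma \ref{convex}, $U$ has a simple zero at $z_\star$, and $\arg U'(z_\star)=\arg\chi'(1)-\vartheta\in(-\pi/2,0)$. The function $B_1$ is the product of the values of $h/2$ along the orbit. The only real tip is $w_0$, so $B_1$ has at most a simple zero at $z_\star$. Put $\kappa'=\kappa+1$ if it has one, and $\kappa'=\kappa$ otherwise. Then \eqref{abel} gives
\begin{equation}\label{attip}
\partial^N\tilde F(z)\sim C_2(z-z_\star)^{\kappa'-N}\qquad\text{as }z\to z_\star\text{ with }\arg(z-z_\star)\to0,
\end{equation}
and lower derivatives are of smaller order. Here $C_2\ne0$; when $B_1(z_\star)=0$ this is because $\Gamma(N-\kappa)\ne N\Gamma(N-1-\kappa)$.

\emph{Step 2: orbits coming from infinity.} Let
$$\mathcal B=\{\zeta:L/2<|\zeta|<2L,\ |\arg\zeta|<(\vartheta+\pi)/2\}.$$
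Let $y$ be a large power of $a$, put $T=T_y$, and let $z_n$ be the orbit of $z_0=y\zeta$, where $\zeta\in\mathcal B$. Define
$$Z_n=\frac\nu y\sum_{j<n}(1-\xi_{j+1})\Pi_j .$$
If $L$ is large then, for $n\le T$ and with $C$ independent of $L$,
\begin{equation}\label{orbit}
\frac{\Pi_n}y\,z_n=\zeta+Z_n(1+\delta_n),\qquad|\delta_n|\le\frac{C\min(1,Z_n)}L .
\end{equation}
This follows from \eqref{shift} by induction: as $\arg\zeta$ is bounded away from $\pm\pi$, the formula at time $j$ gives $|z_j|\ge cLy/\Pi_j$.

Summing the increments of $\Pi_j$ gives $R_n\le Cy(1+Z_n)$ for $n\le T$, so $\sum_{j<n}|u_j|\le CR_n/(Ly)\le C(1+Z_n)/L$. Once $Z_j$ exceeds a suitable constant multiple of $L$, we have $|\arg z_j|\le\pi/4$, and so $|s_j|<1$. Hence for $n\le T$, on $\mathcal B$,
\begin{equation}\label{Qbound}
|Q_n|\le C,\qquad|Q_n-1|\le CR_n/(Ly)\le C(1+Z_n)/L .
\end{equation}
Now fix $L$ so large that $|Q_T-1|\le1/2$ when $Z_T\le1$, and that $|\delta_n|\le\frac12\sin\vartheta$. Then, for $\zeta\in\mathcal B\cap D$, adding $Z_n(1+\delta_n)$ to $\zeta$ increases its distance from the convex cone $\{|\arg z|\ge\vartheta\}$ by at least $cZ_n$. From now on constants may depend on $L$ and $N$.

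\emph{Step 3: a representation of $\tilde F$.} By Step 2, $|\tilde F(z_T)|\le C\log(2+Z_T)$ locally uniformly for $\zeta\in\mathcal B\cap D$. By \eqref{tilt} and Lemma \ref{walk}(a),
\begin{equation}\label{logZ}
\E(\log(2+Z_T);T<\infty)\le Cy^{-\kappa}.
\end{equation}
Iterate \eqref{fe} up to time $T\wedge n$ and let $n\to\infty$. On $\mathcal B\cap D$ this gives
\begin{equation}\label{rep}
\tilde F(y\zeta)=\E\big(Q_T\tilde F(z_T);T<\infty\big)+\Psi_y(\zeta),\qquad\Psi_y=\lim_n\E\big(Q_n\tilde F(z_n);T>n\big).
\end{equation}
We claim that $\Psi_y$ extends analytically to $\mathcal B$, with $|\partial^N\Psi_y|\le Cy^{-\kappa}$ locally uniformly. By analytic continuation it is enough to identify $\Psi_y$ for real $\zeta$.

If $ab<1$ then $\Psi_y=\E(Q_\infty;T=\infty)$. By \eqref{Qbound}, Lemma \ref{complex}(b) and Cauchy's estimates, $|\partial^NQ_\infty|\le C\min(1,R_\infty/y)^N$ on this event, and Lemma \ref{walk}(b) gives the claim.

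If $ab=1$ then \eqref{critexp} and \eqref{orbit} give $\tilde F(z_n)=AY_n+O(\log(2+Z_n))$, with $Y_n$ as in Lemma \ref{walk}(c). The error term disappears in the limit, by \eqref{logZ} and dominated convergence. So
$$\Psi_y=A\log y+A\lim_n\E\big((Q_n-1)Y_n;T>n\big).$$
By \eqref{Qbound} and Lemma \ref{walk}(c), these expectations are bounded on $\mathcal B$ uniformly in $n$ and $y$. The claim follows from Vitali's theorem and Cauchy's estimates.

Consequently the functions $y^\kappa\partial^N[\tilde F(y\zeta)]$ are locally bounded on $\mathcal B\cap D$, uniformly in $y$. By \eqref{atinf} and Vitali's theorem,
\begin{equation}\label{limit}
y^\kappa\partial^N[\tilde F(y\zeta)]\to C_1\zeta^{N-\kappa}\qquad(y\to\infty,\ \zeta\in\mathcal B\cap D).
\end{equation}

\emph{Step 4: there is no cancellation.} Let $A_\delta=\{T<\infty,\ \Pi_T=y,\ Z_T\le\delta\}$, and evaluate at $\zeta=z_\star+\eps$, where $0<\eps\le\delta\le1$. On $A_\delta$, \eqref{orbit} gives $z_T=\zeta+Z_T+O(Z_T^2)$ throughout $\mathcal B$. So \eqref{attip} and the chain rule give
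$$\partial^N\big[Q_T\tilde F(z_T)\big]=C_2\,(Q_T+o(1))\,(\eps+Z_T)^{\kappa'-N},$$
uniformly as $\delta\to0$. Fix $\delta$ so small that the factor $Q_T+o(1)$ has real part at least $1/4$.

On $\{T<\infty\}\setminus A_\delta$ there are two possibilities. Either $Z_T>\delta$, and $z_T$ is at distance at least $c\delta$ from the boundary of the sector. Or $Z_T\le\delta$, and $z_T$ is within $C\delta$ of $z_\star y/\Pi_T$, where $1<\Pi_T/y<a$. \emph{Because $\log a/\log b$ is rational}, there are only finitely many such points, and none of them is a tip. So, if $\delta$ was chosen small enough, Lemma \ref{continue} gives
$$\big|\partial^N[Q_T\tilde F(z_T)]\big|\le C_\delta\log(2+Z_T)$$
in both cases, uniformly in $\eps$. Here we use the chain rule when $Z_T$ is bounded, and Cauchy's estimates on $\mathcal B$ when $Z_T$ is so large that $|\arg z_T|\le\pi/4$ throughout $\mathcal B$. Combining these bounds with \eqref{logZ} and \eqref{rep},
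\begin{equation}\label{blow}
\big|y^\kappa\partial^N[\tilde F(y\zeta)]\big|\ge c\,\eps^{\kappa'-N}y^\kappa\pr(A_\eps)-C_\delta .
\end{equation}

It remains to bound $y^\kappa\pr(A_\eps)=\pr^*(A_\eps)$ from below. Let $y'=c'\eps y$ with $c'$ small, and let $y$ be so large that $y'>1$. With $\pr^*$-probability at least $1/2$ we have $R_{T_{y'}}\le Cy'$. After time $T_{y'}$, a bounded number of steps with $\xi_j=0$ makes $\Pi$ an integer power of $a$, again by rationality. Then $\log_a(1/\eps)+O(1)$ steps with $\xi_j=1$ bring it to exactly $y$. These last steps each have probability at least $1/2$ and do not increase $Z$, so that $Z_T\le Cy'/y\le\eps$. Thus $\pr^*(A_\eps)\ge c\eps^M$.

Letting $y\to\infty$ in \eqref{blow} and using \eqref{limit}, we obtain $|C_1||z_\star+\eps|^{N-\kappa}\ge c\eps^{M+\kappa'-N}-C_\delta$. As $\eps\to0$ the left side stays bounded and the right side tends to infinity, a contradiction.
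\end{proof}

We can now combine the two Propositions.

\textit{Proof of Theorem \ref{main}.} Proposition \ref{exists} gives the asymptotic formula, part (a) and the periodicity in part (b). Proposition \ref{oscillate} completes part (b). \qed

\begin{thebibliography}{99}
\bibitem{bk} B. Basrak and P. Kevei. Limit theorems for branching processes with immigration in a random environment. \emph{Extremes} 25 (2022); arXiv:2002.00634.
\bibitem{dgv} G. Derfel, P. J. Grabner and F. Vogl. Complex asymptotics of Poincar\'e functions and properties of Julia sets. arXiv:0704.3952.
\bibitem{feller} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.
\bibitem{ffs} Q. Feng, X.-M. Fu and T. Sun. Power-law and log-periodic degree tails for a family of probability generating function equations arising in evolving networks. arXiv:2607.12564.
\bibitem{finner} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992), 1893--1901.
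\bibitem{fo} P. Flajolet and A. Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.} 3 (1990), 216--240.
\bibitem{glss} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47 (2015), 99--108.
\bibitem{goldie} C. M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.
\bibitem{ij} S. Irons and J. Jordan. Critical branching processes in random environment with immigration and an application to randomised reproducing graphs. arXiv:2607.02019.
\bibitem{jordan} J. Jordan. Randomised reproducing graphs. \emph{Electron. J. Probab.} 16 (2011); arXiv:1104.3679.
\bibitem{kutsenko} A. A. Kutsenko. Left-tail expansions for Schr\"oder branching processes with explicit convergence rates. arXiv:2608.09419.
\bibitem{odlyzko} A. M. Odlyzko. Periodic oscillations of coefficients of power series that satisfy functional equations. \emph{Adv. Math.} 44 (1982), 180--205.
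\end{thebibliography}

\end{document}
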